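\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{remark}
\newtheorem*{rk*}{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\chr}{\mathrm{char}}
\newcommand{\rann}{\mathrm{r.ann}}
\newcommand{\lann}{\mathrm{l.ann}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
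\newcommand{\fall}[1]{y^{\underline{#1}}}
\numberwithin{equation}{section}

\begin{document}

\title{A primeness criterion for bounded skew power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $R$ be a complete filtered prime Noetherian ring with a quasi-compatible commuting skew derivation $(\sigma,\delta)$. We prove that the bounded skew power series ring $R^+[[x;\sigma,\delta]]$ is prime unless $\sigma$ is conjugation by a unit $v$ of $Q(R)$ with $\delta(v)=1$. In particular it is prime whenever $\sigma$ is not inner on $Q(R)$, in every characteristic and for every $\delta$. When $\gr(R)$ is Noetherian we settle the remaining case as well: we give necessary and sufficient conditions for primeness, and determine the exact number of minimal prime ideals. This number is a prime power, and every prime power occurs.
\end{abstract}

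\tableofcontents

\section{Introduction and motivation}

Let $R$ be a ring which is complete with respect to a filtration $w:R\to\Z\cup\{\infty\}$, and let $(\sigma,\delta)$ be a skew derivation on $R$ with $\sigma\delta=\delta\sigma$. When $(\sigma,\delta)$ is \emph{quasi-compatible} with $w$ (Definition \ref{defn: compatible}), Jones and Woods \cite[Theorem A]{JW3} construct the \emph{bounded skew power series ring}
$$R^+[[x;\sigma,\delta]]=\left\{\sum_{n\geq0}r_nx^n : r_n\in R,\ \inf_n w(r_n)>-\infty\right\},$$
in which $xr=\sigma(r)x+\delta(r)$. For positive filtrations this is the full skew power series ring $R[[x;\sigma,\delta]]$, of the kind introduced in \cite{venjakob,SV} to describe Iwasawa algebras.

If $R$ is prime, then a glance at leading coefficients shows that $R[x;\sigma,\delta]$ is prime. A power series has no leading coefficient, and lowest coefficients do not multiply once $\delta\neq0$. The purpose of this paper is to determine when $R^+[[x;\sigma,\delta]]$ is prime.

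\subsection{Earlier work}

Letzter \cite[3.19]{letzter} asked whether such rings are $\sigma$-prime, and Jones and Woods conjectured in the introduction to \cite{JW1} that they are prime whenever $R$ is. The closest earlier results assume the hypothesis (filt) of \cite{JW3}. This asks that $R$ be a prime $\Z_p$-algebra whose graded ring $\gr_w(R)$ is Noetherian, and is module-finite over a central graded subring containing a non-nilpotent element of non-zero degree.

Suppose that (filt) holds, that $\chr(R)=p$, that $(\sigma,\delta)$ is commuting and compatible with $w$, and that $\delta$ is \emph{inner}, say $\delta(r)=tr-\sigma(r)t$. Then $R^+[[x;\sigma,\delta]]$ is known to be prime in two situations:
\begin{enumerate}[label=(\arabic*)]
\item no positive power of $\sigma$ is inner on a certain completion of the Goldie quotient ring $Q(R)$ \cite[Theorem E]{JW3};
\item $w$ is positive, $t\in R^\times$ and $\sigma(t)=t$ \cite[Theorem C]{JW4}.
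\end{enumerate}
Both proofs pass to a matrix ring over a complete discretely valued division ring, called a \emph{standard} filtered artinian ring. It is conjectured in \cite[Conjecture 1.1]{JW4} that the bounded skew power series ring over a standard ring is (semi)prime for every quasi-compatible commuting $(\sigma,\delta)$.

\subsection{The filtration assumptions}

We work under the following hypothesis, which adds nothing to the conditions defining the ring except that $R$ be prime and Noetherian.
\begin{equation}\tag{N}\label{N}
\text{\parbox{.82\textwidth}{$R$ is a prime, left and right Noetherian ring with a complete filtration $w$, and $(\sigma,\delta)$ is a commuting skew derivation on $R$ which is quasi-compatible with $w$.}}
\end{equation}
For our second theorem we also assume that $\gr_w(R)$ is Noetherian. This holds under (filt), and it holds for all standard rings. Throughout, $Q=Q(R)$ is the Goldie quotient ring itself, not a completion. The pair $(\sigma,\delta)$ extends uniquely to $Q$ \cite[Lemma 1.3]{goodearl}.

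\subsection{Outer automorphisms}

\begin{letterthm}[Theorem \ref{thm: structure}]\label{A}
Assume \eqref{N}. Then $R^+[[x;\sigma,\delta]]$ is semiprime and has a finite number $m$ of minimal prime ideals. If $m>1$, then there are a unit $v\in Q$ and orthogonal idempotents $f_i\in Q$ ($i\in\Z/m\Z$) with sum $1$ such that
$$\sigma(q)=v^{-1}qv\ \text{ for all }q\in Q,\qquad \delta(v)=1,\qquad \sigma(f_i)=f_{i+1},\qquad \delta(f_i)=0.$$
In particular, if $\sigma$ is not an inner automorphism of $Q(R)$, then $R^+[[x;\sigma,\delta]]$ is prime.
\end{letterthm}

An inner automorphism of $Q(R)$ stays inner on any completion, so Theorem \ref{A} contains result (1). It needs no condition on the higher powers of $\sigma$, on the characteristic or on $\gr_w(R)$, and $\delta$ need not be inner.

It also contains result (2). Indeed, if $\delta(q)=tq-\sigma(q)t$ with $t\in Q$, then $\delta(v)=v(\sigma(t)-t)$. So the ring is prime whenever $\sigma(t)=t$. This includes the case of standard rings with $t$ of negative value, which is left open in \cite[\S1.4]{JW4}.

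\subsection{Inner automorphisms}

To treat the case which Theorem \ref{A} leaves, we need two definitions.
\begin{itemize}
\item An element $\theta\in Q$ is \emph{power-bounded} if there is $0\neq a\in R$ such that $\{a\theta^n:n\geq0\}$ is a bounded subset of $R$.
\item An additive map $\phi:Q\to Q$ is \emph{topologically nilpotent on} a subset $S\subseteq Q$ if there is a non-zero ideal $\fb$ of $R$ such that, for each $b\in\fb\cap S$, the sequence $(\phi^n(b))_n$ lies in $R$ and tends to $0$.
\end{itemize}
A prime number $p$ is \emph{topologically nilpotent} if $p^n\to0$ in $R$, for example if $\chr(R)=p$. There is at most one such prime. The following is our main result.

\begin{letterthm}[Theorem \ref{thm: criterion}]\label{B}
Assume \eqref{N}, and suppose that $\gr_w(R)$ is Noetherian. Let $m$ be the number of minimal prime ideals of $R^+[[x;\sigma,\delta]]$. If no prime number is topologically nilpotent, then $m=1$.

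Suppose that $p$ is topologically nilpotent. Then $m$ is a power of $p$, and $m\leq p$ if $\chr(R)=p$. If $d\in\{1,p,p^2,\dots\}$ is non-zero in $R$, then $m>d$ if and only if there are a unit $v\in Q$ and a non-zero idempotent $f\in Q$ such that
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\sigma(q)=v^{-1}qv$ for all $q\in Q$, $\ \delta(v)=1$ and $\delta(f)=0$,
\item $v^d/d!$ is power-bounded,
\item the derivation $q\mapsto d^{-1}v\delta(q)$ is topologically nilpotent on $fQf$.
\end{enumerate}
\end{letterthm}

The case $d=1$ is the primeness criterion: \emph{the ring fails to be prime exactly when (a) has a solution with $v$ power-bounded and $v\delta$ topologically nilpotent on $fQf$.} When $\delta$ is inner, the only candidate for $v$ is $(\sigma(t)-t)^{-1}$.

Our last result shows that every value of $m$ allowed by Theorem \ref{B} occurs, and that the hypothesis $\sigma\delta=\delta\sigma$ cannot be dropped, either here or in result (1).

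\begin{letterthm}[\S\ref{sec: examples}]\label{C}
Let $p$ be any prime.
\begin{enumerate}[label=(\roman*)]
\item For each $k\geq1$, there is a standard ring of characteristic $0$ satisfying \eqref{N} for which $m=p^k$.
\item There is a positively filtered ring $R$ of characteristic $p$ satisfying (filt), with a compatible commuting skew derivation, for which $m=p$.
\item The ring $R$ of (ii) has a compatible, non-commuting skew derivation $(\sigma',\delta')$ such that $\delta'$ is inner on $Q$, no positive power of $\sigma'$ is inner on $Q$, and $R[[x;\sigma',\delta']]$ is not prime.
\end{enumerate}
\end{letterthm}

Thus \cite[Conjecture 1.1]{JW4} is true in its semiprime form, and Theorem \ref{B} lists all the exceptions to its prime form. Theorem \ref{B} does the same for the conjecture of \cite{JW1} in the commuting case. We do not obtain a criterion for non-commuting skew derivations, and we do not know whether Theorem \ref{B} holds under \eqref{N} alone.

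The proofs do not use filtered localisation. We study the divided derivatives with respect to $x$. If there is more than one minimal prime, then $d/dx$ is an inner skew derivation of a ring of quotients, and we show that the element inducing it lies in $Q$. This is the unit $v$. The minimal primes are then cut out by periodic functions of the operator $y=vx$, and conditions (b) and (c) express that these functions converge and give rise to central elements.

\section{Preliminaries}

\subsection{Filtrations and compatibility}

A \emph{filtration} on a ring $R$ is a function $w:R\to\Z\cup\{\infty\}$ with $w(a-b)\geq\min\{w(a),w(b)\}$, $w(ab)\geq w(a)+w(b)$ and $w(1)=0$, such that $w(a)=\infty$ exactly when $a=0$. A subset of $R$ is \emph{bounded} if $w$ is bounded below on it. For an additive map $\phi:R\to R$, we write $\deg\phi\geq n$ if $w(\phi(r))\geq w(r)+n$ for all $r$. We take $0\in\N$.

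\begin{defn}\label{defn: compatible}
A \emph{skew derivation} $(\sigma,\delta)$ consists of an automorphism $\sigma$ and an additive map $\delta$ with $\delta(ab)=\delta(a)b+\sigma(a)\delta(b)$. It is \emph{compatible} with $w$ if $\deg(\sigma-\id)\geq1$ and $\deg\delta\geq1$. It is \emph{commuting} if $\sigma\delta=\delta\sigma$. A commuting skew derivation is \emph{quasi-compatible} with $w$ if there are integers $B$ and $N\geq1$ such that $\deg\delta^N\geq1$ and $\deg(\sigma^i\delta^j)\geq B$ for all $i\in\Z$ and $j\in\N$.
\end{defn}

\textbf{From here until the end of \S\ref{sec: inner} we assume \eqref{N}.} We use Goldie's theorem freely. In particular, every non-zero ideal of $R$ contains a regular element.

\begin{lem}\label{lem: refilter}
The function $w'(r)=\min_{i\in\Z,\,j\in\N}\{Nw(\sigma^i\delta^j(r))-j\}$ is a filtration on $R$. It satisfies $Nw+N(B-1)\leq w'\leq Nw$, $\ w'(\sigma(r))=w'(r)$ and $w'(\delta(r))\geq w'(r)+1$.
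\end{lem}

\begin{proof}
The bounds follow from $\deg(\sigma^i\delta^j)\geq B+\lfloor j/N\rfloor$. The inequality for products follows from the Leibniz rule $\delta^j(ab)=\sum_k\binom jk\delta^k\sigma^{j-k}(a)\,\delta^{j-k}(b)$. The other assertions are immediate.
\end{proof}

The graded ring may change when we pass from $w$ to $w'$, so we first record the only two consequences of its being Noetherian that we shall use.

\begin{lem}\label{lem: zariskian}
Suppose $\gr_w(R)$ is Noetherian. Then the following hold for both $w$ and $w'$.
\begin{enumerate}[label=(Z\arabic*)]
\item There is a closed, bounded, left Noetherian subring $R_0$ such that each bounded subset of $R$ lies in a finitely generated left $R_0$-submodule.
\item For each regular $c\in R$ there is a constant $C$ with $w(rc)\leq w(r)+C$ for all $r\in R$.
\end{enumerate}
\end{lem}

\begin{proof}
By the bounds in Lemma \ref{lem: refilter}, it is enough to treat $w$. Put $F_n=\{r:w(r)\geq n\}$. Since $R$ is complete and $\gr_w(R)$ is Noetherian, the Rees ring $\bigoplus_nF_n$ is Noetherian \cite[Chapter II, Theorem 2.1.2 and Proposition 2.2.1]{LVO}. So each $F_n$ is a Noetherian left $F_0$-module, and (Z1) holds with $R_0=F_0$.

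The graded left ideal $\bigoplus_n(Rc\cap F_n)$ has finitely many generators $r_ic$, say in degrees $n_i$. If $rc\in F_n$, then $r\in\sum_iF_{n-n_i}r_i$. This gives (Z2).
\end{proof}

The filtrations $w$ and $w'$ have the same bounded sets and the same topology, so they define the same ring $R^+[[x;\sigma,\delta]]$. \textbf{We now replace $w$ by $w'$}, so that
\begin{equation}\label{eqn: weak}
w(\sigma(r))=w(r)\quad\text{and}\quad w(\delta(r))\geq w(r)+1\qquad\text{for all }r\in R.
\end{equation}

\begin{lem}\label{lem: closed graph}
Let $q,q'\in Q$, and let $r_k\to r$ in $R$. If the elements $qr_kq'$ lie in $R$ and converge, then their limit is $qrq'$.
\end{lem}

\begin{proof}
Write $q=c^{-1}a$ and $q'=a'c'^{-1}$, and take limits in $c(qr_kq')c'=ar_ka'$.
\end{proof}

\subsection{Bounded skew power series rings}

Write $T=R^+[[x;\sigma,\delta]]$ and $A=R[x;\sigma,\delta]$. For $s\in T$, let $s_n$ denote the coefficient of $x^n$. By \cite[\S3.2]{JW3}, multiplication in $T$ is given by
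\begin{equation}\label{eqn: product}
(ss')_k=\sum_{0\leq e\leq k}\ \sum_{i\geq e}\binom ie s_i\,\sigma^e\delta^{i-e}(s'_{k-e}).
\end{equation}
By \eqref{eqn: weak}, the function $s\mapsto\min_n\{2w(s_n)+n\}$ is a ring filtration on $T$. We give $T$ the resulting topology. Then $A$ is dense, and annihilators are closed. We extend $\sigma$ to an automorphism of $T$ by applying it to coefficients.

The formula $rx^n=\sum_k\binom nkx^k\sigma^{-n}(-\delta)^{n-k}(r)$ lets us write bounded series with their coefficients on the right. It identifies $T^{\mathrm{op}}$ with $(R^{\mathrm{op}})^+[[x;\sigma^{-1},-\delta\sigma^{-1}]]$, so our hypotheses are left-right symmetric.

The left ideal $Tx$ consists of the series with constant term $0$. Hence $R=T/Tx$ is a left $T$-module, with action
$$s\cdot r=(sr)_0=\sum_ns_n\delta^n(r).$$
If $J$ is a left ideal of $T$, then its set of constant terms $J\cdot1$ is a $\delta$-stable left ideal of $R$.

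\subsection{Divided derivatives}

For $n\geq0$, define $D_n:T\to T$ by $D_n(s)=\sum_{k\geq n}\binom kns_kx^{k-n}$, and put $D=D_1$. These maps are continuous, they commute with $\sigma$, and $D_iD_j=\binom{i+j}iD_{i+j}$.

\begin{lem}\label{lem: hasse}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The map $\Theta:T\to T[[X;\sigma]]$ given by $\Theta(s)=\sum_nD_n(s)X^n$ is a ring homomorphism. That is, $D_n(ss')=\sum_{i+j=n}D_i(s)\,\sigma^iD_j(s')$.
\item For $s\in T$ and $k\geq0$, we have $s_k=\sum_{n\geq0}(-1)^nD_nD_k(s)\,x^n$. So a closed ideal which is stable under every $D_n$ contains all coefficients of its elements.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The element $X$ commutes with $x$, and $(x+X)r=\sigma(r)(x+X)+\delta(r)$ for $r\in R$. So there is a homomorphism on $A$ which fixes $R$ and sends $x$ to $x+X$, and it agrees with $\Theta$. The product rule extends from $A$ to $T$ by continuity.

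(ii) Replacing $s$ by $D_k(s)$, we may take $k=0$. We have $D_n(s)x^n=\sum_j\binom jns_jx^j$. So $\sum_{n\leq l}(-1)^nD_n(s)x^n-s_0$ lies in $Tx^{l+1}$, and its coefficients are integer multiples of those of $s$. Hence it tends to $0$.
\end{proof}

\begin{rk*}
The stability of minimal primes under higher derivations is a classical idea going back to Seidenberg \cite{seidenberg}. Part (ii) is in the spirit of Ardakov's control theorem \cite{ardakov}.
\end{rk*}

\section{Minimal prime ideals}

\subsection{Annihilator ideals}

We do not know that $T$ is Noetherian, but a weaker chain condition will suffice.

\begin{lem}\label{lem: acc}
$T$ satisfies the ascending chain condition on right annihilators of two-sided ideals, and also on left annihilators of two-sided ideals.
\end{lem}

\begin{proof}
Let $J=\rann(I)\subseteq J'$ be right annihilators of ideals. Right multiplication by $x$ is injective, so $J'\cap Tx=J'x$. If $J\cdot1=J'\cdot1$, then $J'=J+J'x$. Hence $IJ'=IJ'x$, so $IJ'\subseteq\bigcap_nTx^n=0$ and $J'=J$. As $R$ is left Noetherian, the first assertion follows. The second follows by symmetry.
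\end{proof}

\begin{propn}\label{propn: semiprime}
$T$ is semiprime. It has finitely many minimal primes, and $\sigma$ permutes them transitively.
\end{propn}

\begin{proof}
Let $\mathcal N$ be the sum of all nilpotent ideals of $T$. We first show that $\mathcal N$ is nilpotent, by a standard argument (compare \cite{HS}). By Lemma \ref{lem: acc}, some power $H$ of $\mathcal N$ satisfies $\rann(H)=\rann(H^2)$. Suppose $H\mathcal N\neq0$. Among nilpotent ideals $I$ with $HI\neq0$, choose one with $\lann(I)$ maximal. Since $H^2I\neq0$, there is a nilpotent ideal $I'$ with $HI'I\neq0$. Then $\lann(I'I)=\lann(I)$ by maximality. So for $j\geq2$, the equation $I'^jI=0$ implies $I'^{j-1}I=0$. This leads to $I'I=0$, a contradiction.

Thus $\mathcal N^k=0$ for some $k$. As the largest nilpotent ideal, $\mathcal N$ is closed and $\sigma$-stable. Suppose that $n$ is minimal with $D_n(\mathcal N)\not\subseteq\mathcal N$. By the product rule, $I=\mathcal N+D_n(\mathcal N)$ is an ideal, and for $a_1,\dots,a_k\in\mathcal N$ we have
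$$0=D_{nk}(a_1\cdots a_k)\equiv D_n(a_1)\,D_n(\sigma^na_2)\cdots D_n(\sigma^{(k-1)n}a_k)\pmod{\mathcal N}.$$
So $I$ is nilpotent, which is a contradiction. By Lemma \ref{lem: hasse}(ii), all coefficients of elements of $\mathcal N$ lie in $\mathcal N\cap R=0$. Hence $T$ is semiprime.

A semiprime ring with the ascending chain condition on annihilator ideals has finitely many minimal primes \cite[Theorem 2.2.15]{MR}. Suppose they form more than one $\sigma$-orbit. Let $J$ be the intersection of one orbit, and $I$ the intersection of the remaining minimal primes. These are non-zero $\sigma$-stable ideals, each is the annihilator of the other, and $I\cap J=0$.

Assume that $D_j(J)\subseteq J$ for all $j<n$, and let $a\in I$ and $b\in J$. Expanding $D_n(ab)=0$ gives $aD_n(b)\in I\cap J=0$. So $D_n(J)\subseteq J$, and by induction this holds for all $n$. Lemma \ref{lem: hasse}(ii) gives $J\cap R\neq0$, and likewise $I\cap R\neq0$. This is impossible, as $R$ is prime.
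\end{proof}

Label the minimal primes $P_i$, for $i\in\Z/m\Z$, so that $\sigma(P_i)=P_{i+1}$. Put
$$K_i=\bigcap_{j\neq i}P_j,\qquad K=\bigoplus_iK_i.$$
Then $P_i$ and $K_i$ are each other's annihilators on both sides.

\textbf{For the rest of this section we assume that $m>1$.}

\subsection{Passing to a ring of quotients}

Let $\mathcal F$ be the set of non-zero ideals $J$ of $T$ with $\sigma(J)=J$. Such an ideal lies in no $P_i$, so it has zero annihilator on both sides. Let
$$\Omega=\varinjlim_{J\in\mathcal F}\mathrm{Hom}(J_T,T_T)$$
be the corresponding Martindale ring of quotients (see \cite[\S10]{passman} for the construction). It contains $T$, and each $q\in\Omega$ satisfies $qJ\subseteq T$ for some $J\in\mathcal F$. If $qJ=0$ or $Jq=0$ for some $J\in\mathcal F$, then $q=0$. The ring $\Omega$ is semiprime, it is an algebra over the prime subfield $k_0$ of $Q$, and $\sigma$ extends to it.

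The projections $K\to K_i$ define central orthogonal idempotents $e_i\in\Omega$. They have sum $1$, and satisfy $\sigma(e_i)=e_{i+1}$ and $T\cap e_i\Omega=K_i$.

\begin{lem}\label{lem: extend}
$\Theta$ extends to a ring homomorphism $\Theta=\sum_nD_nX^n:\Omega\to\Omega[[X;\sigma]]$ which commutes with $\sigma$ and has $D_0=\id$. If $D=D_1$ acts on $\Omega[[X;\sigma]]$ coefficientwise, then
\begin{equation}\label{eqn: iterative}
\Theta\circ D=D\circ\Theta=\tfrac{d}{dX}\circ\Theta.
\end{equation}
\end{lem}

\begin{proof}
Put $T_n=T[X;\sigma]/(X^n)$. Then $\Theta$ induces an automorphism of $T_n$ fixing $X$, whose inverse sends $s\in T$ to $\sum_i(-1)^iD_i(s)X^i$. For $J\in\mathcal F$ and $i<n$ we have $D_i(J^n)\subseteq J$. So this automorphism preserves the filter of ideals of $T_n$ which contain some $JT_n$, and it extends to the associated ring of quotients.

That ring is $\Omega[X;\sigma]/(X^n)$. Indeed, a right $T_n$-linear map $JT_n\to T_n=\bigoplus_{i<n}X^iT$ is determined by its restriction to $J$, and the components of the restriction are elements of $\Omega$.

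The extension is characterised by $\Theta(q)\Theta(s)=\Theta(qs)$ for $s\in J$, where $qJ\subseteq T$. This is because a series $\xi$ with $\xi\,\Theta(J)=0$ is zero, as its lowest coefficient kills $J$. Hence the extensions commute with $\sigma$ and are compatible as $n$ varies.

The three maps in \eqref{eqn: iterative} agree on $T$, and each satisfies $\Phi(ab)=\Theta(a)\Phi(b)+\Phi(a)\,\sigma\Theta(b)$. So the difference $\Psi$ of any two of them satisfies $\Psi(q)\Theta(J)=0$ whenever $qJ\subseteq T$. Hence $\Psi=0$.
\end{proof}

A skew derivation is inner when the automorphism permutes central idempotents without fixed points. This observation is due to Cauchon and Robson \cite[Lemma 1.4]{CR}, and we apply it to $D$. Put
$$\tau=\sum_ie_iD(e_i).$$
For $q\in\Omega$, expanding $D(qe_i)=D(e_iq)$ gives $qD(e_i)+D(q)e_{i+1}=e_iD(q)+D(e_i)\sigma(q)$. Multiply by $e_i$ and sum over $i$ to obtain
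\begin{equation}\label{eqn: D inner}
D(q)=q\tau-\tau\sigma(q)\qquad\text{for all }q\in\Omega.
\end{equation}
Clearly $\sigma(\tau)=\tau$. So \eqref{eqn: D inner} gives
\begin{equation}\label{eqn: tau}
D(\tau)=0,\qquad x\tau-\tau x=1,\qquad r\tau=\tau\sigma(r)\ \text{ for all } r\in R.
\end{equation}

\begin{lem}\label{lem: normal}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $0\neq z\in\Omega$ satisfies $qz=z\sigma^k(q)$ for all $q\in\Omega$, then $z$ is not nilpotent and $m\mid k$.
\item If $\chr(R)=p$ and $\tau^p\neq0$, then $m=p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ideal $z\Omega=\Omega z$ is not nilpotent, so neither is $z$. If $m\nmid k$, then $e_iz=e_ize_{i+k}=0$ for every $i$, and so $z=0$.

(ii) By \eqref{eqn: iterative}, $D^p=p!\,D_p=0$. The operators $q\mapsto q\tau$ and $q\mapsto\tau\sigma(q)$ commute, so \eqref{eqn: D inner} gives $0=D^p(q)=q\tau^p-\tau^p\sigma^p(q)$. Now apply (i).
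\end{proof}

\subsection{Finding the unit}

The next proposition is the key step. It says that $\tau$ does not depend on $x$.

\begin{propn}\label{propn: tau constant}
$\Theta(\tau)=\tau$.
\end{propn}

\begin{proof}
Suppose that $\zeta=\Theta(\tau)-\tau$ is non-zero, with lowest term $zX^n$. Then $n\geq1$ and $\sigma(\zeta)=\zeta$. By \eqref{eqn: iterative} and \eqref{eqn: tau}, $d\zeta/dX=\Theta(D\tau)=0$, so $nz=0$. Hence $R$ has prime characteristic $p$, and $p\mid n$.

Let $q\in\Omega$. Applying $\Theta$ to \eqref{eqn: D inner}, and then applying \eqref{eqn: D inner} to the coefficients of $\Theta(q)$, we get
$$\Theta(Dq)=\Theta(q)\Theta(\tau)-\Theta(\tau)\,\sigma\Theta(q),\qquad D(\Theta q)=\Theta(q)\tau-\tau\,\sigma\Theta(q).$$
The left-hand sides are equal, so
$$\Theta(q)\,\zeta=\zeta\,\sigma\Theta(q).$$
Comparing lowest terms gives $qz=z\sigma^{n+1}(q)$. By Lemma \ref{lem: normal}(i), $m\mid n+1$ and $z^p\neq0$. In particular $\zeta^p\neq0$.

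Taking $q=\tau$ in the last display shows that $\tau$ commutes with $\zeta$. Therefore $\Theta(\tau^p)=\tau^p+\zeta^p$, which forces $\tau^p\neq0$. By Lemma \ref{lem: normal}(ii), $m=p$. Now $p$ divides both $n$ and $n+1$, which is absurd.
\end{proof}

\begin{propn}\label{propn: v}
The set $\mathfrak i=\{r\in R:\tau r\in R\}$ is a non-zero $\sigma$-stable ideal of $R$, and there is $v\in Q^\times$ with $\tau r=vr$ for all $r\in\mathfrak i$. It satisfies
\begin{equation}\label{eqn: v}
\sigma(q)=v^{-1}qv\ \text{ for all }q\in Q,\qquad\delta(v)=1.
\end{equation}
If $\chr(R)=p$, then $m=p$.
\end{propn}

\begin{proof}
By \eqref{eqn: tau}, $\mathfrak i$ is an ideal, and it is $\sigma$-stable as $\sigma(\tau)=\tau$. Choose $J\in\mathcal F$ with $\tau J\subseteq T$. Then $J\tau\subseteq T$ by \eqref{eqn: D inner}.

Let $s\in J$ and $k\geq0$, and put $s^{(l)}=\sum_{n\leq l}(-1)^nD_nD_k(s)x^n$. By Proposition \ref{propn: tau constant}, left multiplication by $\tau$ commutes with every $D_n$. So Lemma \ref{lem: hasse}(ii) gives $s^{(l)}\to s_k$ and $\tau s^{(l)}\to(\tau s)_k$. For $a\in J$, take limits in $(a\tau)s^{(l)}=a(\tau s^{(l)})$ to get $a\tau s_k=a(\tau s)_k$. Hence $\tau s_k=(\tau s)_k\in R$, and $\mathfrak i\neq0$.

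The right $R$-linear map $\mathfrak i\to R$, $r\mapsto\tau r$, is left multiplication by some $v\in Q$. The properties of $\tau$ give $\sigma(v)=v$, and $qv=v\sigma(q)$ for all $q\in R$, hence for all $q\in Q$. For $r\in\mathfrak i$ we have
$$\tau\delta(r)=\tau xr-\tau\sigma(r)x=x(\tau r)-r-\sigma(\tau r)x=\delta(\tau r)-r.$$
So $\delta(r)\in\mathfrak i$, and $r=\delta(vr)-v\delta(r)=\delta(v)r$. Thus $\delta(v)=1$. In particular $v$ is a non-zero normal element of the simple ring $Q$, so it is a unit.

Finally, $\tau^pr=v^pr$ for $r\in\mathfrak i^p$. So $\tau^p\neq0$, and Lemma \ref{lem: normal}(ii) gives the last assertion.
\end{proof}

\subsection{Finding the idempotents}

\begin{lem}\label{lem: K stable}
For each $s\in K$ and $n\geq0$, there is a regular $c\in R$ with $cD_n(s)\in K$.
\end{lem}

\begin{proof}
Let $\mathcal C=\sum_ik_0e_i$. We first show by induction on $n$ that $D_n(\mathcal C)\subseteq\tau^n\mathcal C$. If $n\neq0$ in $k_0$, this follows from $D_n=n^{-1}DD_{n-1}$ and \eqref{eqn: D inner}. Otherwise $m=\chr(R)$ divides $n$, so $\sigma^n$ fixes each $e=e_i$. Expanding $D_n(e^2)$ then gives
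$$(1-2e)D_n(e)=\sum_{0<j<n}D_j(e)\,\sigma^jD_{n-j}(e)\in\tau^n\mathcal C,$$
and $(1-2e)^2=1$.

Let $\widetilde K$ be the set of $q\in\Omega$ such that $cq\in K$ for some regular $c\in R$. By the Ore condition it is a left $R$-module, and it is stable under $\sigma$ and $\mathcal C$. It is also stable under left multiplication by $\tau$, because $c\tau=\tau\sigma(c)\in R$ for regular $c\in\mathfrak i$.

Suppose that $D_l(K)\subseteq\widetilde K$ for all $l<n$, and let $s\in K$. Then
$$e_iD_n(s)=D_n(e_is)-\sum_{1\leq j\leq n}D_j(e_i)\,\sigma^jD_{n-j}(s)\in T+\widetilde K.$$
So $ce_iD_n(s)\in T\cap e_i\Omega=K_i$ for some regular $c\in R$. Summing over $i$ gives $D_n(s)\in\widetilde K$.
\end{proof}

\begin{propn}\label{propn: idempotents}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $b\in R$ and $K\cdot b=0$, then $b=0$.
\item Put $L_i=K_i\cdot1$. There are orthogonal idempotents $f_i\in Q$ with sum $1$ such that $QL_i=Qf_i$, $\ \sigma(f_i)=f_{i+1}$ and $\delta(f_i)=0$.
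\end{enumerate}
\end{propn}

\begin{proof}
(i) Since $K$ is $\sigma$-stable, $K\cdot\sigma^n(b)=0$ for all $n$. For $s\in K$ we have $(sb)_n=(D_n(sb))_0=D_n(s)\cdot\sigma^n(b)$, which is zero by Lemma \ref{lem: K stable}. So $Kb=0$, and $b=0$.

(ii) Under the action of $T$ on $R$, the ideal $K_j$ kills $L_i$ for $j\neq i$. So $K$ kills $L_i\cap\sum_{j\neq i}L_j$, and by (i) the sum $M=\sum_iQL_i$ is direct.

By Lemma \ref{lem: K stable}, $M$ contains every coefficient of every element of $K$. Since $M$ is stable under $\sigma^{\pm1}$ and $\delta$, so is its right annihilator $I$ in $R$. By \eqref{eqn: product}, $KI=0$. So $I=0$, and therefore $M=Q$.

Write $1=\sum_if_i$ with $f_i\in QL_i$. The $f_i$ are orthogonal idempotents generating these left ideals. Applying $\sigma$ and $\delta$ to this equation gives $\sigma(f_i)=f_{i+1}$ and $\delta(f_i)=0$.
\end{proof}

\subsection{Describing the minimal primes}\label{subsec: describing}

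Let $v$ be any unit satisfying \eqref{eqn: v}. Work in $A_Q=Q[x;\sigma,\delta]$, and put
$$y=vx,\qquad \partial=v\delta,\qquad \fall n=y(y-1)\cdots(y-n+1).$$
Then $\partial$ is a derivation of $Q$. Since $xv=vx+1$, we have
\begin{equation}\label{eqn: weyl}
yq=qy+\partial(q),\qquad xy=(y+1)x,\qquad yv=v(y+1),\qquad v^nx^n=\fall n.
\end{equation}
So $A_Q=Q[y;\partial]$ and $A_Qx^n=A_Q\fall n$. Consider the left $A_Q$-module
$$Q[[x]]=\varprojlim_nA_Q/A_Qx^n=\varprojlim_n\ Q\otimes_{k_0}k_0[y]/(\fall n).$$
It contains $T$ as an $A$-submodule. We do not regard it as a ring. However, $x$, the $f_i$ and the ring $\varprojlim k_0[y]/(\fall n)$ all act on it by right multiplication. The $f_i$ commute with $y$, and $xf_i=f_{i+1}x$.

For $k\in\Z/m\Z$, let $\epsilon_k\in\varprojlim k_0[y]/(\fall n)$ be the idempotent whose value at $a\in\N$ is $1$ if $a\equiv k\bmod m$, and $0$ otherwise. It exists by the Chinese remainder theorem, since $k_0$ has characteristic $0$ or $m$. By \eqref{eqn: weyl}, $x\epsilon_k=\epsilon_{k-1}x$. Hence the right operators
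$$E_j=\sum_k\epsilon_kf_{j-k}\qquad(j\in\Z/m\Z)$$
are orthogonal idempotents with sum $1$ which commute with $x$. Also $(sE_j)_0=s_0f_j$ for all $s\in Q[[x]]$.

We can now state Theorem \ref{A} in full.

\begin{thm}\label{thm: structure}
Under \eqref{N}, the ring $T$ is semiprime, and its minimal primes $P_j$ ($j\in\Z/m\Z$) form one $\sigma$-orbit. If $m>1$, then there are a unit $v$ as in Proposition \ref{propn: v} and idempotents $f_j$ as in Proposition \ref{propn: idempotents}, and
$$P_j=\{s\in T:sE_j=0\}.$$
\end{thm}

\begin{proof}
Only the last formula remains to be proved. Suppose that $P_jE_j\neq0$, and let $n$ be maximal with $P_jE_j\subseteq Q[[x]]x^n$. For $s\in P_j$, write $sE_j=s'x^n$. Then $s'=s'E_j$, so $s'_0\in Qf_j$.

The map $s\mapsto s'_0$ vanishes on $P_j\cap Tx=P_jx$. So it induces a non-zero $R$-linear map $P_j\cdot1\to Qf_j$ which commutes with $\delta$. This map is right multiplication by some $b\in Q$. Choose $r\in P_j\cdot1$ with $0\neq rb\in L_j$. Since $\delta^k(rb)=\delta^k(r)b$ for all $k$, Lemma \ref{lem: closed graph} gives $s\cdot(rb)=(s\cdot r)b$ for all $s\in T$. So $K_j\cdot(rb)=0$. Also $P_j\cdot(rb)=0$, as $rb\in L_j$. This contradicts Proposition \ref{propn: idempotents}(i). Hence $P_jE_j=0$.

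Conversely, let $P'=\{s\in T:sE_j=0\}$. Each coefficient of $sE_j$ is a finite sum $\sum_ks_kq_k$ with fixed $q_k\in Q$. Clearing denominators shows that $P'$ is closed. It is a left $A$-module, so it is a left ideal of $T$. By the first part, $s=sE_j$ for all $s\in K_j$. Therefore $K_jP'\subseteq K_j\cap P'=0$, and $P'\subseteq P_j$.
\end{proof}

\section{Inner automorphisms}\label{sec: inner}

\textbf{Throughout this section we assume (Z1) and (Z2) of Lemma \ref{lem: zariskian}.} We no longer assume that $m>1$. Let $\O$ be the closure of the image of $\Z$ in $R$. It is a central subring contained in $R_0$, and $\sigma$ and $\delta$ are $\O$-linear. If $p$ is topologically nilpotent, then $\O$ is the image of $\Z_p$.

\subsection{Partial divided powers}

Call $d$ \emph{admissible} if $d=1$, or if $\chr(R)=0$ and $d$ is a power of a topologically nilpotent prime $p$. Fix an admissible $d$ and a unit $v$ satisfying \eqref{eqn: v}, and put
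$$\kappa_n=\frac{\lfloor n/d\rfloor!}{n!},\qquad v_n=\kappa_nv^n,\qquad\omega_n(y)=\kappa_n\fall n=v_nx^n.$$
Thus $v_1=v$ and $v_d=v^d/d!$. If $d=1$, then $\kappa_n=1$ for all $n$.

\begin{lem}\label{lem: kappa}
\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\kappa_i\kappa_j/\kappa_{i+j}$ lies in $\O$, and is a unit of $\O$ if $d\mid i$.
\item $n\kappa_n\in\Z\kappa_{n-1}$, and so $\delta(v_n)\in\Z v_{n-1}$.
\item The polynomial $\omega_n(dY)$ has coefficients in $\O$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) is clear, and so is the case $d=1$. Otherwise, Legendre's formula gives $-\ord_p(\kappa_n)=\sum_{1<p^l\leq d}\lfloor n/p^l\rfloor$, which implies (i). For each $p^l\leq d$, at least $\lfloor n/p^l\rfloor$ of the factors of $\prod_{0\leq j<n}(dY-j)$ are divisible by $p^l$. This gives (iii).
\end{proof}

Let $\fa$ be the set of $a\in R$ such that $\{av_n:n\geq0\}$ is a bounded subset of $R$. Since $rv_n=v_n\sigma^n(r)$, this is an ideal of $R$.

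\begin{lem}\label{lem: estimates}
Suppose that $v_d$ is power-bounded. Then:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\fa$ is non-zero, and is stable under $\sigma^{\pm1}$ and $\delta$;
\item for $b\in\fa^2$, there is a constant $C_b$ such that $v_n\delta^j(b)\in R$ and $w(v_n\delta^j(b))\geq j/2-C_b$ for all $n$ and $j$;
\item there is a constant $C$ such that $w(\lfloor n/d\rfloor!)\geq n/2-C$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $a\neq0$ with $\{av_d^j\}_j$ bounded, and a regular $c$ with $cv_l\in R$ for all $l<d$. Up to a unit of $\O$, the element $acv_{jd+l}$ equals $av_d^j\,\sigma^{jd}(cv_l)$. So $0\neq ac\in\fa$.

For $a\in\fa$, put $|a|=\inf_nw(av_n)$. Then $|\sigma(a)|=|a|$. The formula $\delta(a)v_n=\delta(av_n)-\sigma(a)\delta(v_n)$ and Lemma \ref{lem: kappa}(ii) show that $\delta(a)\in\fa$ and $|\delta(a)|\geq|a|$.

(ii) We may assume that $b=aa'$ with $a,a'\in\fa$. Then $\delta^j(b)$ is an integer combination of products $a_1a_2$, where $a_1=\delta^i\sigma^{j-i}(a)$ and $a_2=\delta^{j-i}(a')$. Either factor can absorb $v_n$, so
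$$w(v_na_1a_2)\geq\max\{|a_1|+w(a_2),\ w(a_1)+|a_2|\}\geq|a|+|a'|+\max\{j-i,\ i\}.$$

(iii) In $A_Q$ we have $(\ad\,x)^n(v_n)=\lfloor n/d\rfloor!$. Letting this act on $b\in Q=A_Q/A_Qx$ gives
$$\lfloor n/d\rfloor!\,b=\sum_j(-1)^j\binom nj\delta^{n-j}\big(v_n\delta^j(b)\big).$$
Take $b\in\fa^2$ regular, and apply (ii), \eqref{eqn: weak} and (Z2).
\end{proof}

\subsection{Establishing power-boundedness}

\begin{propn}\label{propn: bounded}
Let $d$ be admissible with $m\nmid d$, and let $v$ be the unit of Theorem \ref{thm: structure}. Then $\theta=v^d/d!$ is power-bounded.
\end{propn}

\begin{proof}
Choose $s\in K_0$ with $s_0\neq0$. By Theorem \ref{thm: structure}, $s=sE_0$. So $s_0=s_0f_0$, and
$$sf_0\epsilon_0=sf_0=\sum_ns_nv_n^{-1}f_0\,\omega_n(y)=\sum_ns_nf_nv_n^{-1}\,\omega_n(y).$$
Fix $l\geq1$, and put $g(y)=\prod_{0\leq i<l}\big(y-d(1+im)\big)$. This divides $\fall n$ for large $n$, so we may reduce the display modulo $g$. Since $m$ divides none of the integers $d(1+im)$, the idempotent $\epsilon_0$ reduces to $0$. Let $\rho_n$ be the remainder of $\omega_n$ on division by $g$. We obtain the finite relation
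$$\sum_n\rho_n(0)\,s_nf_nv_n^{-1}=0.$$
Here $\rho_0(0)=1$, and $\rho_n(0)=0$ for $0<n<l$. Moreover, $\rho_n(dY)$ is the remainder of $\omega_n(dY)$ on division by the monic polynomial $\prod_i(Y-1-im)$. So $\rho_n(0)\in\O$ by Lemma \ref{lem: kappa}(iii). Applying powers of $\sigma$, we conclude that
\begin{equation}\label{eqn: tail}
\sigma^i(s_0)\in\sum_{n\geq l}\O\,\sigma^i(s_n)f_{n+i}\,v_n^{-1}\qquad\text{for all }i\in\Z\text{ and }l\geq1.
\end{equation}

By (Z1), there is a finitely generated left $R_0$-module $W_0\subseteq Q$ containing $\sigma^i(s_n)f_kv_h^{-1}$ for all $i,n,k$ and all $0\leq h<d$. Put
$$W=\sum_{j\geq0}W_0\theta^{-j},\qquad W_\infty=\bigcap_{j\geq0}W\theta^{-j}.$$
Then $W_\infty\theta=W_\infty$. By \eqref{eqn: tail} and Lemma \ref{lem: kappa}(i), every $\sigma^i(s_0)$ lies in $W_0\cap W_\infty$.

Now $W$ is a finitely generated module over the left Noetherian polynomial ring $R_0[U]$, where $U$ acts as right multiplication by $\theta^{-1}$. Hence $W_\infty=\sum_{j\geq0}W_1\theta^{-j}$ for some finitely generated $R_0$-module $W_1$, which we may take to contain $W_0\cap W_\infty$. For large $h$, the module $W_1\theta$ lies in $W_2=\sum_{0\leq j\leq h}W_1\theta^{-j}$. It follows that $W_2\theta\subseteq W_2$.

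Choose a regular $c\in R$ such that $W_2c$ is a bounded subset of $R$. The elements $\sigma^{-jd}(s_0)\theta^jc$ all lie in $W_2c$. Therefore the elements
$$\sigma^{jd}\big(\sigma^{-jd}(s_0)\theta^jc\big)=s_0\theta^j\sigma^{jd}(c)=s_0c\,\theta^j$$
form a bounded subset of $R$. As $s_0c\neq0$, this completes the proof.
\end{proof}

\begin{propn}\label{propn: prime power}
If $m>1$, then $m$ is a power of a topologically nilpotent prime.
\end{propn}

\begin{proof}
In positive characteristic this is part of Proposition \ref{propn: v}, so assume that $\chr(R)=0$. Apply Proposition \ref{propn: bounded} and Lemma \ref{lem: estimates}(iii) with $d=1$. They show that $w(n)>0$ for some integer $n\geq2$. So there is a continuous homomorphism from $\varprojlim_j\Z/n^j\Z=\prod_{p\mid n}\Z_p$ to the centre of $R$. The centre is a domain, so this map factors through one $\Z_p$. That prime $p$ is topologically nilpotent.

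By (Z2), there is $C'\geq0$ with $w(pr)\leq w(r)+C'$ for all $r$. Hence $w(k!)\leq C'k$ for all $k$. Let $d>2C'$ be a power of $p$. Then the conclusion of Lemma \ref{lem: estimates}(iii) fails, so $v^d/d!$ is not power-bounded. By Proposition \ref{propn: bounded}, $m\mid d$.
\end{proof}

\subsection{A ring of functions}

For the rest of this section, $p$ is topologically nilpotent and $d$ is an admissible power of $p$.

Regard the $\omega_n=\lfloor n/d\rfloor!\binom yn$ as polynomials over $\mathbb Q$. They are Amice's basis \cite{amice} for the functions analytic on the cosets of $d\Z_p$, although we shall not need this fact. Let $\Lambda$ be the set of functions $\N\to\Z_p$ of the form $\sum_n\gamma_n\omega_n$, with arbitrary $\gamma_n\in\Z_p$. The sum is finite at each point, and the function determines the $\gamma_n$. Let $\Lambda^0\subseteq\Lambda$ consist of the finite sums.

The identity $\fall i\,\fall j=\sum_l\binom il\,j^{\underline l}\,\fall{i+j-l}$ and Lemma \ref{lem: kappa}(i)--(ii) show that $\Lambda^0$ is a ring. It contains $\binom yn=\omega_n$ for $n\leq d$, and hence every integer-valued polynomial of degree at most $d$.

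With the topology of coefficientwise convergence, $\Lambda$ is compact, and its inclusion in $\Z_p^{\N}$ is continuous. So $\Lambda$ is a closed subring of $\Z_p^\N$, and convergence in $\Lambda$ is the same as pointwise convergence.

Let $\epsilon$ be the characteristic function of $pd\,\N$, and put
$$\lambda=\prod_{1\leq p^l\leq d}\left(1-\binom y{p^l}^{p-1}\right),\qquad\lambda_j=\lambda^{p^j}.$$

\begin{lem}\label{lem: functions}
\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item For $i\in\N$, the polynomials $\lambda_j(y+i)$ lie in $\Lambda^0$, and they converge in $\Lambda$ to $\epsilon(y+i)$.
\item The function $\eta=y\epsilon/d$ lies in $\Lambda$, and $\eta^n\to0$.
\item $\lambda_j(y+dY)-\lambda_j(y)$ lies in the ideal $(p,Y)^{j+1}$ of $\Lambda^0[Y]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lucas' theorem, $\lambda(a)\equiv\epsilon(a)\bmod p$ for all $a\in\N$. This gives pointwise convergence.

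(ii) Let $\beta=\binom{y-1}{d-1}\in\Lambda^0$. Then $\binom yd=\beta y/d$, and $\beta\equiv1\bmod p$ on $d\,\N$. So $\eta$ is the pointwise limit of $\binom yd\beta^{p^j-1}\lambda_j$. All of its values lie in $p\Z_p$.

(iii) For $n\leq d$, we have $\binom{dY}n\in\Z_p[Y]$ by Lemma \ref{lem: kappa}(iii). Vandermonde's identity now gives $\lambda(y+dY)\in\lambda(y)+Y\Lambda^0[Y]$. Raise this to the $p$th power $j$ times.
\end{proof}

Suppose that $v_d$ is power-bounded. For $a\in\fa$ and $\mu=\sum_n\gamma_n\omega_n\in\Lambda$, define
$$a\mu=\sum_n\gamma_n\,av_n\,x^n\in T.$$
This depends continuously on $\mu$. For $\mu\in\Lambda^0$ it is the usual product in $A_Q$.

\subsection{The criterion}

\begin{propn}\label{propn: necessary}
Suppose that $pd\mid m$. Let $v$ and the $f_i$ be as in Theorem \ref{thm: structure}, and put $f=\sum_{pd\mid i}f_i$. Then $\partial/d$ is topologically nilpotent on $fQf$.
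\end{propn}

\begin{proof}
By Proposition \ref{propn: bounded}, $v_d$ is power-bounded. We use the non-zero ideal $\fb=\fa^2$. Fix $b\in\fb\cap fQf$. By Lemma \ref{lem: estimates}(ii), the formula
$$\Phi\Big(\sum_n\gamma_n\omega_n\Big)=\sum_n\gamma_nv_n\delta^n(b)$$
defines a continuous additive map $\Phi:\Lambda\to R$.

For $\mu\in\Lambda^0$ we have $\Phi(\mu)=\mu(\partial)(b)$. Also $\partial$ preserves $fQf$, as $\partial(f)=0$. By continuity and Lemma \ref{lem: closed graph}, it follows that $\Phi(\mu)\in fQf$ and $\Phi(y\mu)=\partial\Phi(\mu)$ for all $\mu\in\Lambda$.

Let $a\in\fa\cap Qf$, and put $s=a(1-\epsilon)\in T$. On $Q[[x]]$, the function $\epsilon$ acts as $\sum_{pd\mid k}\epsilon_k$. So if $pd\mid j$, then $f(1-\epsilon)E_j=0$, and $s\in P_j$ by Theorem \ref{thm: structure}. Then also $sb\in P_j$, so $(sb)_0f_j=0$. Summing over these $j$ gives
$$0=(s\cdot b)f=a\,\Phi(1-\epsilon)f=a\,\Phi(1-\epsilon).$$
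The elements $a$ generate $Qf$ as a left ideal of $Q$. Hence $\Phi(1-\epsilon)=0$, that is, $b=\Phi(\epsilon)$. For $n\geq1$ we deduce that $\partial^n(b)=\Phi(y^n\epsilon)=d^n\Phi(\eta^n)$. Finally, $\Phi(\eta^n)\to0$ by Lemma \ref{lem: functions}(ii).
\end{proof}

\begin{propn}\label{propn: sufficient}
Suppose that $v$ and $f$ satisfy conditions (a)--(c) of Theorem \ref{B}. Then there is $0\neq s\in T$ with $sT\sigma^d(s)=0$. Consequently $m\nmid d$.
\end{propn}

\begin{proof}
Let $\fb$ be the ideal given by condition (c). Note that $f$ commutes with $y$. By Lemma \ref{lem: kappa}, $\mathcal D=\sum_{n,l}\O v_nx^l$ is a subring of $A_Q$. It contains $v$, $x$ and the image of $\Lambda^0$. For $a\in\fa$ and $r\in R$, we have $arv_nx^l=av_n\sigma^n(r)x^l$. So, with $|a|=\inf_nw(av_n)$ as before,
\begin{equation}\label{eqn: D bound}
ar\mathcal D\subseteq A,\text{ and all coefficients of elements of }ar\mathcal D\text{ have value at least }|a|+w(r).
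\end{equation}

Call a sequence $(z_j)$ in $A_Q$ \emph{negligible} if there is a regular $c\in R$ such that, for every sequence $(\mu_j)$ in $\mathcal D$, the elements $cz_j\mu_j$ lie in $A$ and tend to $0$. By the Ore condition, negligible sequences form a left $Q$-module. They are stable under right multiplication by elements of $\mathcal D$. By \eqref{eqn: D bound}, they are also stable under right multiplication by elements of $\fa$.

\textbf{Step 1:} \emph{if $b\in\fb\cap fQf$, then the sequence of commutators $[\lambda_j,b]$ is negligible.}

Write $\lambda_j(y+dY)-\lambda_j(y)=\sum_{i\geq1}Y^i\mu_{ij}(y)$. Since $yb=by+\partial(b)$, we have
$$[\lambda_j,b]=\sum_{i\geq1}(\partial/d)^i(b)\,\mu_{ij}(y).$$
By Lemma \ref{lem: functions}(iii), $\mu_{ij}\in p^{\max\{0,\,j+1-i\}}\Lambda^0$. Both $p^i$ and $(\partial/d)^i(b)$ tend to $0$ in $R$. So the claim follows from \eqref{eqn: D bound}, using any regular $c\in\fa$.

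\textbf{Step 2:} \emph{if $i\in\N$ and $a'\in\fa\cap Q\sigma^i(f)$, then the sequence $z_j=\lambda_j(y)fa'-fa'\lambda_j(y+i)$ is negligible.}

The element $q=fa'v^{-i}$ lies in $fQf$, and $z_j=[\lambda_j,q]v^i$ by \eqref{eqn: weyl}. Choose a regular $c\in R$ with $cf,cq\in\fb$. For $r\in R\cap fQ$, put $b=rcf$. Then both $b$ and $bq$ lie in $\fb\cap fQf$. So by Step 1, the sequence
$$bz_j=[\lambda_j,bq]v^i-[\lambda_j,b]a'$$
is negligible. Now $R(R\cap fQ)$ is a non-zero ideal of $R$, so these elements $b$ generate $Qf$ as a left ideal of $Q$. Hence $z_j=fz_j$ is negligible.

\textbf{Step 3.} The set $L=\fa\cap Qf$ is a non-zero $\delta$-stable left ideal of $R$. Fix $0\neq a\in L$, and put $s=a\epsilon=\lim_ja\lambda_j$. Its constant term is $a$, so $s\neq0$. Also $\sigma^d(s)=\lim_j\sigma^d(a)\lambda_j$.

Each element of $A\sigma^d(a)$ is a finite sum of terms $a'x^l$ with $a'\in\sigma^{d+l}(L)$. For such a term, the sequence $a'x^l\lambda_j=a'\lambda_j(y+l)x^l$ converges. So $\xi=\lim_ja\lambda_j\,a'x^l\lambda_j$ exists in $T$. With $z_j$ as in Step 2 for $i=d+l$, we have
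$$az_j\,x^l\lambda_j=a\lambda_j\,a'x^l\lambda_j-aa'\,\lambda_j(y+d+l)\,\lambda_j(y+l)\,x^l.$$
The last term tends to $0$, since $\epsilon(y+d+l)\,\epsilon(y+l)=0$. The sequence $(az_j)$ is negligible, so $c\xi=0$ for some regular $c\in R$. Hence $\xi=0$.

This proves that $sA\sigma^d(s)=0$. By density, $sT\sigma^d(s)=0$. Finally, choose $i$ with $s\notin P_i$. Then $\sigma^d(s)$ lies in $P_i$ but not in $P_{i+d}$, so $m\nmid d$.
\end{proof}

\begin{thm}\label{thm: criterion}
Theorem \ref{B} holds.
\end{thm}

\begin{proof}
Conditions (Z1) and (Z2) hold by Lemma \ref{lem: zariskian}. The assertions about the possible values of $m$ follow from Propositions \ref{propn: v} and \ref{propn: prime power}.

Suppose that $p$ is topologically nilpotent. A power $d$ of $p$ is admissible exactly when it is non-zero in $R$. Since $m$ is a power of $p$, the conditions $m>d$, $\ m\nmid d$ and $pd\mid m$ are equivalent. They imply (a)--(c) by Theorem \ref{thm: structure} and Propositions \ref{propn: bounded} and \ref{propn: necessary}. The converse is Proposition \ref{propn: sufficient}.
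\end{proof}

\section{Examples}\label{sec: examples}

We now prove Theorem \ref{C}.

\subsection{Commuting skew derivations}

Let $n\geq2$, and let $F$ be a field with a derivation $\partial_0$ and a non-zero element $V$ such that $\partial_0(V)=nV$. Index the matrix units $\mathsf e_{ij}$ of $M_n(F)$ by $0\leq i,j<n$, let $\partial_0$ act entrywise, and put
$$v=V\mathsf e_{0,n-1}+\sum_{i<n-1}\mathsf e_{i+1,i},\qquad t=\sum_ii\,\mathsf e_{ii},\qquad\partial=\partial_0+\ad(t),\qquad f=\mathsf e_{00}.$$
Then $v^n=V$ and $\partial(v)=v$. Define $\sigma(q)=v^{-1}qv$ and $\delta=v^{-1}\partial$. Since $\partial(v^{-1}qv)=v^{-1}\partial(q)v$, this is a commuting skew derivation. It satisfies condition (a) of Theorem \ref{B}. By \eqref{eqn: weyl},
$$\sigma^n=\id,\qquad\delta^n=V^{-1}\,\partial(\partial-1)\cdots(\partial-n+1).$$
Note also that $\partial$ acts on $F\mathsf e_{ij}$ as $\partial_0+i-j$.

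\begin{ex}[Theorem \ref{C}(i)]
Let $d=p^{k-1}$ and $n=pd$. Let $F$ be the completion of $\mathbb Q_p(V)$ for the Gauss valuation with $w(p)=1$ and $w(V)=p\,\ord_p(d!)$, and let $\partial_0=nV\frac{\mathrm d}{\mathrm dV}$. Give $R=Q=M_n(F)$ the standard filtration, in which the value of a matrix is the least value of an entry.

We have $\deg\partial_0\geq\ord_p(n)$. On $F\mathsf e_{ij}$, the operator $V\delta^n$ is the product of the $\partial_0+a$, where $a$ runs over $n$ consecutive integers. Hence
$$\deg\delta^n\geq\ord_p(n!)-p\,\ord_p(d!)=1.$$
The maps $\sigma$ and $\delta$ have degree bounded below, and $\sigma^n=\id$. So $(\sigma,\delta)$ is quasi-compatible.

Condition (b) holds, because $(v^d/d!)^p=V/(d!)^p$ is a scalar of value $0$. Condition (c) holds, because $\partial/d$ acts on $fQf=Ff$ as $pV\frac{\mathrm d}{\mathrm dV}$. So $m\geq pd=n$ by Theorem \ref{B}. On the other hand, $Q$ contains $m$ non-zero orthogonal idempotents by Theorem \ref{A}. Hence $m=n=p^k$.
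\end{ex}

\begin{ex}[Theorem \ref{C}(ii)]\label{ex: char p}
Take $F=\F_p((\pi))$, $n=p$, $V=1$ and $\partial_0=0$. The subring $M=M_p(\F_p)$ is stable under the commuting $\sigma$-derivations $\sigma-\id$ and $\delta$, and $(\sigma-\id)^p=\delta^p=0$.

Let $M_j$ be the set of elements of $M$ killed by all $(\sigma-\id)^a\delta^b$ with $a+b>j$. Both $\sigma-\id$ and $\delta$ map $M_j$ into $M_{j-1}$. So $M_iM_j\subseteq M_{i+j}$, by induction on $i+j$. Also $M_{2p-2}=M$. Hence
$$R=\Big\{\sum_{j\geq0}c_j\pi^j:c_j\in M_j\Big\}$$
is an $\F_p[[\pi]]$-order in $Q=M_p(F)$ containing $\pi^{2p-2}M[[\pi]]$.

Give $R$ the filtration with level sets $\pi^jR$. It is complete, and its graded ring is a polynomial ring over the finite ring $R/\pi R$. So (filt) holds. The maps $\sigma-\id$ and $\delta$ send $\pi^jR$ into $\pi^{j+1}R$, so $(\sigma,\delta)$ is compatible. Finally, $v^p=1$ and $\partial$ vanishes on $fQf$. By Theorem \ref{B}, $m=p$.
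\end{ex}

\subsection{Non-commuting skew derivations}

\begin{ex}[Theorem \ref{C}(iii)]
Keep the notation of Example \ref{ex: char p}. Let $\alpha$ be the continuous automorphism of $F$ with $\alpha(1+\pi)=(1+\pi)^{1+p^2}$, acting entrywise on $Q$. It has infinite order, and $\alpha^{p^j}(q)\to q$ for each $q\in Q$. Put $t'=v^{-1}t$, so that $\delta(q)=t'q-\sigma(q)t'$. Define
$$\sigma'=\sigma\alpha,\qquad\delta'(q)=t'q-\sigma'(q)t'.$$
The map $\alpha-\id$ sends $\pi^jR$ into $\pi^{j+p^2-1}M[[\pi]]$. Hence so do $\sigma'-\sigma$ and $\delta'-\delta$. This set lies in $\pi^{j+1}R$, so $(\sigma',\delta')$ is a compatible skew derivation on $R$. Since $\sigma'$ acts on the centre $F$ as $\alpha$, no positive power of $\sigma'$ is inner.

Filter $Q$ by the $\pi^jR$ for $j\in\Z$. Let $S$ be the completion of $Q[x;\sigma',\delta']$ for the ring filtration $s\mapsto\min_n\{2w(s_n)+n\}$. It contains $R[[x;\sigma',\delta']]$.

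The element $h=vx-t$ satisfies $hq=\alpha(q)h$ for all $q\in Q$. In particular it commutes with $M$, and hence with $x=v^{-1}(h+t)$. On $M$ we have $(\sigma',\delta')=(\sigma,\delta)$, so \eqref{eqn: weyl} gives
$$x^p=(h+t)^p-(h+t)=h^p-h.$$
Therefore $h^{p^j}$ converges in $S$ to $z=h+\sum_{j\geq1}x^{p^j}$. Taking limits in $h^{p^j}q=\alpha^{p^j}(q)h^{p^j}$ shows that $z$ commutes with $Q$. It also commutes with $x$, so it is central. Moreover $z^p=z$ and $z\notin\F_p$.

Hence there are non-zero $z_1,z_2\in\F_p[z]$ with $z_1z_2=0$. Their coefficients lie in $M$, so the non-zero elements $s_i=\pi^{2p-2}z_i$ lie in $R[[x;\sigma',\delta']]$. They satisfy $s_1Ss_2=0$. So $R[[x;\sigma',\delta']]$ is not prime. By Theorem \ref{A}, $\sigma'$ and $\delta'$ do not commute.
\end{ex}

\begin{thebibliography}{99}

\bibitem{amice} Y. Amice. Interpolation $p$-adique. \emph{Bull. Soc. Math. France}, 92:117--180, 1964.

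\bibitem{ardakov} K. Ardakov. The controller subgroup of one-sided ideals in completed group rings. \emph{Contemp. Math.}, 562:11--26, 2012.

\bibitem{CR} G. Cauchon and J. C. Robson. Endomorphisms, derivations, and polynomial rings. \emph{J. Algebra}, 53:227--238, 1978.

\bibitem{goodearl} K. R. Goodearl. Prime ideals in skew polynomial rings and quantized Weyl algebras. \emph{J. Algebra}, 150:324--377, 1992.

\bibitem{HS} I. N. Herstein and L. Small. Nil rings satisfying certain chain conditions. \emph{Canad. J. Math.}, 16:771--776, 1964.

\bibitem{JW1} A. Jones and W. Woods. Skew power series rings over a prime base ring. \emph{J. Pure Appl. Algebra}, 229:107800, 2025.

\bibitem{JW3} A. Jones and W. Woods. Bounded skew power series rings for inner $\sigma$-derivations. arXiv:2408.10545, 2024.

\bibitem{JW4} A. Jones and W. Woods. Skew power series rings with automorphisms of finite inner order. arXiv:2508.21160, 2025.

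\bibitem{letzter} E. S. Letzter. Prime ideals of noetherian skew power series rings. \emph{Israel J. Math.}, 192:67--81, 2012.

\bibitem{LVO} H. Li and F. Van Oystaeyen. \emph{Zariskian Filtrations}. Kluwer, 1996.

\bibitem{MR} J. C. McConnell and J. C. Robson. \emph{Noncommutative Noetherian Rings}. American Mathematical Society, 2001.

\bibitem{passman} D. S. Passman. \emph{Infinite Crossed Products}. Academic Press, 1989.

\bibitem{SV} P. Schneider and O. Venjakob. On the codimension of modules over skew power series rings with applications to Iwasawa algebras. \emph{J. Pure Appl. Algebra}, 204:349--367, 2006.

\bibitem{seidenberg} A. Seidenberg. Differential ideals in rings of finitely generated type. \emph{Amer. J. Math.}, 89:22--42, 1967.

\bibitem{venjakob} O. Venjakob. A non-commutative Weierstrass preparation theorem and applications to Iwasawa theory. \emph{J. Reine Angew. Math.}, 559:153--191, 2003.

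\end{thebibliography}

\end{document}
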